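\documentclass[10pt]{article}
\usepackage{amssymb,amsfonts,amsthm}
\usepackage[leqno]{amsmath}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{\textbf{Aspherical compact complex manifolds dominated by $\C^n$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct compact aspherical complex manifolds which are images of $\C^n$ under a local biholomorphism and whose fundamental groups are not virtually solvable. These groups surject onto a cocompact lattice in $SL_3(\R)$. The manifolds satisfy the homotopy principle for holomorphic maps on every relatively compact open subset of a Stein manifold. They can be chosen to have the convex approximation property up to any given source dimension. Their universal covers are not biholomorphic to $\C^n$, and the corresponding question for compact quotients of $\C^n$ is left open.
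\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n$, with universal cover $\widetilde X$. We call $X$ aspherical if $\widetilde X$ is contractible, and dominated by $\C^n$ if some holomorphic map $\C^n\to X$ has rank $n$ at a point. This paper answers the following question in the negative.
\begin{equation}\label{question}
\textit{If $X$ is aspherical and dominated by $\C^n$, must $\pi_1(X)$ be virtually solvable?}
\end{equation}

The question comes from the study of compact quotients of $\C^n$. Iitaka conjectured that a compact K\"ahler quotient is finitely covered by a torus; see \cite{CHK}. Without the K\"ahler condition there are further examples, such as the solvmanifolds of Nakamura \cite{Na}, and the natural substitute is to ask whether the group is virtually solvable. For affine actions this is a case of Auslander's conjecture \cite{Au}. Question (\ref{question}) retains two features of $\C^n$: it is contractible, and it dominates its quotients.

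\smallskip
For K\"ahler manifolds, domination by itself is a strong restriction. Campana \cite{Ca} proved that a compact K\"ahler manifold dominated by $\C^n$ is special, and that linear representations of its fundamental group have virtually abelian image. According to the recent preprint \cite{OAI}, the group itself is virtually abelian. Dominated surfaces were studied by Buzzard and Lu \cite{BL}. Outside the K\"ahler class, compact quotients of $SL_2(\C)$ are dominated by $\C^3$ and have large fundamental groups, but their universal covers have the homotopy type of $S^3$. We know of no earlier example that is also aspherical. Here is our main result.

\begin{thm}\label{main}
There is a compact complex manifold $X$, of some dimension $n$, with the following properties.
\begin{itemize}
\item[(a)] $\widetilde X$ is a domain in $\C^n$ which is diffeomorphic to $\R^{2n}$.
\item[(b)] $\pi_1(X)=\Delta\rtimes\Gamma_0$, where $\Delta$ is polycyclic and $\Gamma_0$ is a cocompact lattice in $SL_3(\R)$.
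\item[(c)] There is a surjective, locally biholomorphic map $\C^n\to X$ whose lift $\C^n\to\widetilde X$ is injective.
\end{itemize}
\end{thm}

In particular, $\pi_1(X)$ contains a nonabelian free group and has an infinite quotient with property (T). The theorem falls short of settling the problem for quotients of $\C^n$. The map in (c) is not a covering, and $\widetilde X$ is not Stein (Remark \ref{notstein}).

\smallskip
These manifolds receive holomorphic maps from many other sources. Gromov's homotopy principle \cite{Gr} asks that every continuous map from a Stein manifold be homotopic to a holomorphic one. Campana and Winkelmann \cite{CW} showed that a projective manifold with this property is special. For our examples we prove the following.

\begin{thm}\label{hprinciple}
Given $d\geq1$, the manifold $X$ in Theorem \ref{main} can be chosen so that the following hold for every Stein manifold $S$ and every continuous map $f:S\to X$.
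\begin{itemize}
\item[(a)] On each relatively compact open subset of $S$, the map $f$ is homotopic to a holomorphic map.
\item[(b)] If $\dim S\leq d$, then $f$ is homotopic to a holomorphic map on all of $S$.
\end{itemize}
\end{thm}

\begin{thm}\label{runge}
Given $d\geq1$, the manifold $X$ in Theorems \ref{main} and \ref{hprinciple} can be chosen so that every holomorphic map from a neighborhood of a compact convex set $K\subset\C^d$ to $X$ is a uniform limit on $K$ of holomorphic maps $\C^d\to X$.
\end{thm}

The construction starts from a Siegel domain of the second kind \cite{PS} in which the sign of the Hermitian term is reversed. This keeps the affine symmetries, but the domain now contains complex lines with wide neighborhoods. For the cone $\R_+$ one gets the complement of a convex paraboloid, which is an Oka domain by Forstneri\v c and Wold \cite{FW}. We use a cone of matrices, for which the complement is not convex. To obtain a compact quotient we use the complex place of a number field, as in the work of Inoue \cite{In} and Oeljeklaus--Toma \cite{OT}. Quotients of tubes over cones with a cocompact group also appear in Tsuchihashi's cusps \cite{Ts}.

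\smallskip
We construct the manifolds in \S\ref{construction} and finish the proof of Theorem \ref{main} in \S\ref{domination}. Theorems \ref{hprinciple} and \ref{runge} are proved in \S\ref{stein}. The problems that remain are described in \S\ref{further}.

\section{Compact quotients of concave Siegel domains}\label{construction}

\subsection{Setup and notation}

Fix an integer $p\geq3$. For a commutative ring $R$, let $\Sym(R)$ denote the symmetric $3\times3$ matrices and $M(R)$ the $3\times p$ matrices over $R$. Real and imaginary parts are taken entrywise, and $w^*=\bar w^T$. The norm of a matrix is its operator norm. Let $\mathcal C\subset\Sym(\R)$ be the cone of positive definite matrices. We define
\begin{equation}\label{defP}
P(z,w)=\im z+\re(ww^*),\qquad D=\{(z,w)\in\Sym(\C)\times M(\C): P(z,w)\in\mathcal C\}.
\end{equation}
For $\xi\in\R^3$ we have $\xi^T\re(ww^*)\xi=|\xi^Tw|^2$. Thus $\re(ww^*)$ is positive semidefinite, and it is definite when $w$ has rank three.

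Let $N(R)=\Sym(R)\times M(R)^2$, with the group law
\[
(c,a,b)(c',a',b')=\big(c+c'+b'a^T+ab'^T-a'b^T-ba'^T,\ a+a',\ b+b'\big).
\]
This group is two-step nilpotent. The group $GL_3(R)$ acts on it by the automorphisms $(c,a,b)\mapsto(gcg^T,ga,gb)$. Writing $u=a+ib$, we let $N(\R)\rtimes GL_3(\R)$ act on $\Sym(\C)\times M(\C)$ by the complex affine maps
\begin{align*}
(c,a,b)\cdot(z,w)&=\big(z+c-i(wu^*+\bar uw^T)-i\re(uu^*),\ w+u\big),\\
g\cdot(z,w)&=(gzg^T,\ gw).
\end{align*}
The first formula defines an action because
\[
\im(u'u^*+\bar uu'^T)=b'a^T+ab'^T-a'b^T-ba'^T.
\]
Expanding (\ref{defP}) shows that $N(\R)$ preserves $P$, while $g$ sends $P$ to $gPg^T$. For $P_0\in\mathcal C$ we have
\begin{equation}\label{orbit}
(c,a,b)\cdot(iP_0,0)=\big(c+iP_0-i\re(uu^*),\ u\big).
\end{equation}
This formula gives a diffeomorphism $N(\R)\times\mathcal C\to D$.

\subsection{The discrete group}

Let $\mathbb K=\Q(\sqrt[3]2)\subset\R$ and let $\mathcal O$ be its ring of integers. The field $\mathbb K$ has one real embedding and one conjugate pair of complex embeddings. Fix one of the latter, $\sigma:\mathbb K\to\C$. Then $x\mapsto(x,\sigma x)$ embeds $\mathcal O$ as a lattice in $\R\times\C$. The number
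\[
\epsilon=1+\sqrt[3]2+\sqrt[3]4=(\sqrt[3]2-1)^{-1}
\]
is a unit greater than one.

\begin{prop}
There is a torsion-free subgroup $\Gamma_0\subset SL_3(\mathcal O)$ which is a cocompact lattice in $SL_3(\R)$.
\end{prop}

\begin{proof}
The prime $2$ is inert in the cyclic cubic field $\mathbb L=\Q(\cos\frac{2\pi}7)$, so it is not a norm from $\mathbb L$. Hence the cyclic algebra $\mathcal B=\mathbb L\oplus\mathbb Lj\oplus\mathbb Lj^2$ with $j^3=2$ is a division algebra of degree three over $\Q$. Its maximal subfield $\Q(j)$ is isomorphic to $\mathbb K$, so $\mathcal B\otimes\mathbb K\cong M_3(\mathbb K)$.

The elements of reduced norm one in an order of a division algebra over $\Q$ form a cocompact lattice in the real norm-one group \cite[Chapter 6]{Mo}. Here that group is $SL_3(\R)$. Apply this to the order $\mathcal B\cap M_3(\mathcal O)$, and pass to a torsion-free subgroup of finite index by Selberg's lemma.
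\end{proof}

We regard $\epsilon$ as a scalar matrix and put
\[
\Gamma=N(\mathcal O)\rtimes(\Gamma_0\times\langle\epsilon\rangle).
\]
This group acts on $D$ through the real embedding. It acts on $N(\C)\cong\C^{6+6p}$ through $\sigma$, by left translations and automorphisms. Both actions are complex affine.

\begin{prop}\label{quotient}
The action of $\Gamma$ on $D\times N(\C)$ is free, properly discontinuous and cocompact.
\end{prop}

\begin{proof}
By (\ref{orbit}), the map $P:D\times N(\C)\to\mathcal C$ is a trivial principal bundle with group $N(\R)\times N(\C)$. The subgroup $N(\mathcal O)$ is discrete in this group. It is also cocompact, as one sees by reducing first $(a,b)$ and then $c$ modulo the lattice $\mathcal O$. So the quotient by $N(\mathcal O)$ is a bundle of compact nilmanifolds over $\mathcal C$.

Now $\mathcal C=\R_+\times SL_3(\R)/SO(3)$, where the first factor is the determinant. The unit $\epsilon$ multiplies the first factor by $\epsilon^6$ and fixes the second. Hence $\Gamma_0\times\langle\epsilon\rangle$ acts freely, properly and cocompactly on $\mathcal C$, and the proposition follows.
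\end{proof}

Our examples are the manifolds
\begin{equation}\label{defX}
X=X_p\times A,\qquad X_p=\Gamma\backslash(D\times N(\C)),
\end{equation}
where $A$ is a compact complex torus. For every $p$ and $A$, parts (a) and (b) of Theorem \ref{main} hold with $\Delta=(N(\mathcal O)\rtimes\Z)\times\pi_1(A)$. We shall prove (c) for every $p\geq3$ and a suitable $A$. We shall prove Theorems \ref{hprinciple} and \ref{runge} for every $A$, once $p$ is large in terms of $d$.

\begin{rmk}\label{notstein}
Let $w_0=(I\ \ 0)\in M(\C)$. For $0<s\leq1$, the discs $t\mapsto(isI,tw_0)$, $|t|\leq1$, lie in $D$. Their boundaries stay in a compact subset of $D$, but their centers tend to $(0,0)\notin D$ as $s\to0$. Thus $D$ is not pseudoconvex and $\widetilde X$ is not Stein.
\end{rmk}

\section{Domination by $\C^n$}\label{domination}

\subsection{A Fatou--Bieberbach domain}

Write $x=(x_1,x')\in\C\times\C^{n-1}$ with $n\geq2$, and let $\|\cdot\|$ be the maximum norm. The following construction is of a type found in Dixon--Esterle \cite{DE} and Rosay--Rudin \cite{RR}.

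\begin{prop}\label{FB}
For each $0<r<1$ there is a domain $\Omega$, biholomorphic to $\C^n$, with
\[
\{\|x\|\leq r\}\subset\Omega\subset\{\|x'\|<\max(1,|x_1|)\}.
\]
\end{prop}

\begin{proof}
Choose $r<\rho<1$, and then $k$ so large that $(r/\rho)^k\leq\frac14$ and $\rho^{-k}\geq3$. Put $\phi(t)=t(t/\rho)^k$ and
\[
\Phi(x)=\Big(\frac{x_n}2,\ \frac{x_1}2+\phi(x_2),\ \dots,\ \frac{x_{n-1}}2+\phi(x_n)\Big).
\]
This is a polynomial automorphism, since $x_n,x_{n-1},\dots,x_1$ can be recovered from $\Phi(x)$ in that order.

If $\|x\|\leq r$, then $\|\Phi(x)\|\leq\frac34\|x\|$. So the origin is an attracting fixed point whose basin $\Omega$ contains $\{\|x\|\leq r\}$. The basin of an attracting fixed point of an automorphism of $\C^n$ is biholomorphic to $\C^n$ \cite[Appendix]{RR}.

Suppose that $\|x'\|\geq\max(1,|x_1|)$, and choose $j\geq2$ with $|x_j|=\|x'\|$. Then $|\Phi_j(x)|\geq\frac52\|x'\|$ and $|\Phi_1(x)|\leq\frac12\|x'\|$. Hence $\Phi(x)$ satisfies the same inequality as $x$. The orbit of $x$ tends to infinity, so $x\notin\Omega$.
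\end{proof}

\subsection{Covering a fundamental domain}

We now prove Theorem \ref{main}(c). The plan is to choose affine coordinates in which $\Omega$ lies in $\widetilde X$ and the polydisc $\{\|x\|\leq r\}$ maps onto $X$.

\smallskip
Choose compact sets $N_0\subset N(\R)\times N(\C)$ and $\mathcal C_0\subset\mathcal C$ which meet every orbit of $N(\mathcal O)$ and of $\Gamma_0\times\langle\epsilon\rangle$, respectively. For every integer $l$, the compact set
\[
\mathcal K=\{h\cdot(iP_0,0,1): h\in N_0,\ P_0\in\epsilon^{2l}\mathcal C_0\}\subset D\times N(\C)
\]
maps onto $X_p$. By (\ref{orbit}), we can fix $l$ so large that $\im z\in\mathcal C$ on $\mathcal K$.

The values of $\im z$ on $\mathcal K$ form a compact subset of $\mathcal C$. They therefore lie in the interior of the convex cone spanned by finitely many $c_1,\dots,c_q\in\mathcal C$. Define the linear surjection
\[
\pi:\C^q\to\Sym(\C),\qquad \pi(y)=\sum_jy_jc_j.
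\]
If $\mathbb H$ is the upper half-plane, then $\pi(\mathbb H^q)$ contains $z(\mathcal K)$, and $\im\pi(y)\in\mathcal C$ for $y\in\mathbb H^q$. The map $\pi$ is open, and $\mathbb H$ is an increasing union of relatively compact discs. We can thus find $y_0\in\mathbb H$, $R>0$ and $0<r_0<1$ such that the discs $B_s=\{|y-y_0|\leq sR\}$ satisfy
\[
B_1\subset\mathbb H,\qquad z(\mathcal K)\subset\pi(B_{r_0}^q).
\]

Fix $r_0<r<1$. Choose a lattice $\Lambda\subset\ker\pi$ so fine that each point of $\ker\pi$ is within distance $(r-r_0)R$ of $\Lambda$, and take $A=\ker\pi/\Lambda$ in (\ref{defX}). A linear splitting of $\pi$ gives
\[
\widetilde X=\{(y,w,\nu)\in\C^q\times M(\C)\times N(\C):(\pi(y),w)\in D\}.
\]
By the choice of $\Lambda$, the compact set
\[
\mathcal K'=\{(y,w,\nu): y\in B_r^q,\ (\pi(y),w,\nu)\in\mathcal K\}
\]
maps onto $X$.

\smallskip
Write $w=tw_0+w'$, where $w_0=(I\ \ 0)$ and $w'$ lies in a fixed hyperplane complementary to $w_0$. We use the affine coordinates
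\[
x_1=\eta t,\qquad x'=\Big(\frac{y_1-y_0}R,\dots,\frac{y_q-y_0}R,\ \frac{w'}{R'},\ \frac\nu{R'}\Big).
\]
Fix $R'$ so large that $\|x'\|\leq r$ on $\mathcal K'$. There is a constant $C$, independent of $\eta$, such that $|\pi(y)|+|w'|\leq C\|x'\|$ whenever $\|x'\|\geq1$. Choose $0<\eta<1$ so small that $C\eta\leq\frac14$ and $|x_1|\leq r$ on $\mathcal K'$.

Let $\Omega$ be the domain of Proposition \ref{FB} in these coordinates. It contains $\mathcal K'$. We claim that it lies in $\widetilde X$. Let $x\in\Omega$ and $z=\pi(y)$. If $\|x'\|\leq1$, then $y\in\mathbb H^q$, so $P(z,w)\geq\im z>0$. Otherwise $1<\|x'\|<\eta|t|$. In that case $|t|>1$ and $|z|,|w'|\leq\frac14|t|$. For every unit vector $\xi\in\R^3$ we then have
\[
\xi^TP(z,w)\xi\geq|\xi^Tw|^2-|z|\geq\frac9{16}|t|^2-\frac14|t|>0.
\]
This proves the claim. The composition $\C^n\cong\Omega\subset\widetilde X\to X$ is surjective and locally biholomorphic, and Theorem \ref{main} is proved. \qed

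\section{Maps from Stein manifolds}\label{stein}

\subsection{Homotopy classes}

We prove Theorem \ref{hprinciple} for $p\geq6(6d+3)$. We may assume that $S$ is connected.

The group $\pi_1(X)$ acts affinely on the space $\C^n$ containing $\widetilde X$. So $f$ determines a flat holomorphic affine bundle $\mathcal A\to S$, with an open subbundle $\mathcal D$ whose fiber is $\widetilde X$. The map $f$ is a continuous section of $\mathcal D$. Since $\widetilde X$ is contractible, any two sections over an open set are homotopic. It therefore suffices to find holomorphic sections of $\mathcal D$.

Let $\mathcal E\to S$ be the flat complex vector bundle of rank three given by $\pi_1(X)\to\Gamma_0\times\langle\epsilon\rangle$. Topologically it is pulled back from the real six-manifold $(\Gamma_0\times\langle\epsilon\rangle)\backslash\mathcal C$. Hence $\mathcal E\oplus\mathcal E'$ is topologically trivial for some complex bundle $\mathcal E'$ of rank three. By Grauert's theorem, the holomorphic and topological classifications of vector bundles on a Stein manifold agree \cite[Chapter 5]{Fo}. So $\mathcal E$ is generated by six holomorphic sections. In a flat real frame they form a $3\times6$ matrix $e$ of rank three.

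The coordinate $w$ defines a surjection from the vector bundle underlying $\mathcal A$ onto $\mathcal E^{\oplus p}$. For $1\leq j\leq6d+3$, place $e$ in the $j$-th block of six columns and put zero in the other columns. By Cartan's Theorem B, this section of $\mathcal E^{\oplus p}$ has a holomorphic lift $\tau_j$, and $\mathcal A$ has a holomorphic section $s_0$. For $h\in\C^{6d+3}$ we have, in flat trivializations,
\[
P\Big(s_0+\sum_jh_j\tau_j\Big)=|h|^2\re(ee^*)+O(1+|h|),
\]
locally uniformly on $S$. Since $\re(ee^*)$ is positive definite, there is a continuous function $\psi$ on $S$ such that
\begin{equation}\label{large}
s_0(x)+\sum_jh_j\tau_j(x)\in\mathcal D_x\quad\text{whenever}\quad|h|\geq\psi(x).
\end{equation}
Part (a) follows by taking $h$ to be a large constant.

\smallskip
For (b), take a proper holomorphic embedding $\iota:S\to\C^{2d+1}$. Choose an increasing function $\psi_0$ with $\psi\leq\psi_0(\|\iota\|)$. Tile $\C$ by regular hexagons, and color them with three colors so that closed hexagons of the same color are disjoint. The union of the hexagons of one color is closed, and its complement in the Riemann sphere is connected and locally connected at infinity. By Arakelyan's theorem, every locally constant function on this union is a uniform limit of entire functions.

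We thus obtain entire functions $g_1,g_2,g_3$ with $\max_a|g_a(t)|\geq\psi_0(|t|)$ for all $t\in\C$. The $6d+3$ functions $g_a\circ\iota_b$ define a holomorphic map $h$ with $|h|\geq\psi$ on $S$. Now (\ref{large}) gives a global section of $\mathcal D$. \qed

\subsection{Holomorphic families of lines}

Every point of $D$ lies on a complex line contained in $D$, namely a translate under $N(\R)$ of a line $t\mapsto(iP_0,tw_0)$. Its direction depends on $\bar w$. We show next that, for large $p$, lines can be chosen holomorphically along a given map. We use Gaussian peak functions on a colored lattice, a device of Donaldson \cite{Do}.

\begin{prop}\label{lines}
For each $d$ there is an integer $J$ such that the following holds when $p\geq3J$. Let $K\subset\C^d$ be compact, and let $g$ be a holomorphic map from a neighborhood of $K$ to $D$. Then there are $\delta>0$ and a holomorphic map $\tau$ from a neighborhood of $K$ to $\Sym(\C)\times M(\C)$ such that
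\begin{equation}\label{cone}
g(x)+\lambda\tau(x)+e\in D\quad\text{for all } x\in K,\ \lambda\in\C,\ |e|\leq\delta(1+|\lambda|).
\end{equation}
\end{prop}

\begin{proof}
Write $g=(z,w)$ and choose $\mu>0$ with $P(g)\geq2\mu I$ on $K$. Let $K_1$ be a compact neighborhood of $K$ on which $w$ is Lipschitz. For large $k$, let $\mathcal L$ be the set of points of $k^{-1/2}(\Z+i\Z)^d$ lying in $K_1$. For $a\in\mathcal L$ put
\[
e_a(x)=\exp\big(k\,x\cdot\bar a-\tfrac k2|a|^2\big).
\]
Then $|e_a(x)|=E(x)e^{-k|x-a|^2/2}$, where $E(x)=e^{k|x|^2/2}\geq1$.

For an integer $L$, divide $\mathcal L$ into $J=L^{2d}$ classes $\mathcal L_j$ according to the residue of $\sqrt k\,a$ modulo $L$. Let $v_j=\sum_{a\in\mathcal L_j}e_a$ and $v=(v_1,\dots,v_J)$. For each $x\in K$ there is $a\in\mathcal L$ with $k|x-a|^2\leq d/2$, and so $|e_a(x)|\geq e^{-d/4}E(x)$. If $L$ is large in terms of $d$ alone, the other terms in the class of $a$ contribute at most half of this amount. Fix such an $L$. Then
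\begin{equation}\label{lower}
|v|\geq\tfrac12e^{-d/4}E\quad\text{on }K.
\end{equation}

Let $w_1,\dots,w_J$ be the first $J$ blocks of three columns of $w$. Define the holomorphic maps
\[
V=(v_1I\ \ \cdots\ \ v_JI\ \ 0),\qquad G=\sum_j\sum_{a\in\mathcal L_j}e_a\,w_j(a)^*,\qquad\tau=\big(-i(G+G^T),\,V\big).
\]
The matrix $T=Vw^*-G$ equals $\sum_j\sum_{a\in\mathcal L_j}e_a\,(w_j-w_j(a))^*$. By the Lipschitz bound and (\ref{lower}), on $K$ we have
\[
|T(x)|\leq CE(x)\sum_{a\in\mathcal L}|x-a|e^{-k|x-a|^2/2}\leq C'k^{-1/2}|v(x)|,
\]
where $C$ and $C'$ do not depend on $k$. Expanding (\ref{defP}) gives
\[
P(g+\lambda\tau)=P(g)+\re\big(\lambda(T+T^T)\big)+|\lambda|^2|v|^2I.
\]
For large $k$ the right side is at least $(\mu+\frac12|\lambda|^2|v|^2)I$. Fix such a $k$. By (\ref{lower}), there is $c>0$ with $P(g+\lambda\tau)\geq c(1+|\lambda|)^2I$ on $K$.

Finally, $P$ is a real polynomial map of degree two. So for $\delta\leq1$, adding a vector $e$ with $|e|\leq\delta(1+|\lambda|)$ changes $P(g+\lambda\tau)$ by at most $C''\delta(1+|\lambda|)^2$. Any sufficiently small $\delta$ gives (\ref{cone}).
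\end{proof}

\subsection{Approximation}

Assume that $p\geq3J$. The next argument adapts one of Kusakabe \cite{Ku}, who derived approximation from chains of entire curves in spaces of maps.

\begin{prop}\label{halfspace}
Let $Q\subset\C^d$ be compact and convex, and let $\ell$ be a complex affine function. Put $Q_b=Q\cap\{\re\ell\leq b\}$ and suppose that $Q_0\neq\emptyset$. Every holomorphic map $f$ from a neighborhood of $Q_0$ to $D$ is a uniform limit on $Q_0$ of holomorphic maps from neighborhoods of $Q$ to $D$.
\end{prop}

\begin{proof}
The map $f$ is holomorphic near $Q_b$ for some $b>0$. Fix $x_0\in Q_0$, and put $f_s(x)=f(x_0+s(x-x_0))$ for $0\leq s\leq1$. Apply Proposition \ref{lines} to each $f_s$ on $Q_b$. By compactness of $[0,1]$, there are $0=s_0<\dots<s_m=1$ and triples $(g_i,\tau_i,\delta_i)$ satisfying (\ref{cone}) on $Q_b$, such that $f_{s_{i-1}}$ and $f_{s_i}$ are both within $\delta_i/20$ of $g_i$ on $Q_b$.

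Choose $b=b_0>b_1>\dots>b_m=0$. We show by induction that $f_{s_i}$ is a uniform limit on $Q_{b_i}$ of holomorphic maps from neighborhoods of $Q$ to $D$. This is clear for the constant map $f_0$.

Assume it for $i-1$, and write $(g,\tau,\delta)=(g_i,\tau_i,\delta_i)$. Take a holomorphic map $F$ from a neighborhood of $Q$ to $D$ with $|F-g|<\delta/10$ on $Q_{b_{i-1}}$. For $t\in\C$ put
\[
H_t=F+t(f_{s_i}-F)+t(1-t)\tau,
\]
so that $H_0=F$ and $H_1=f_{s_i}$. With $\lambda=t(1-t)$ we have $|t|\leq2+|\lambda|$. Hence on $Q_{b_{i-1}}$,
\[
|H_t-g-\lambda\tau|\leq\frac\delta{10}(1+2|t|)\leq\frac\delta2(1+|\lambda|).
\]
By (\ref{cone}), the ball of radius $\delta/2$ about $H_t(x)$ lies in $D$ for all $x\in Q_{b_{i-1}}$ and all $t\in\C$.

Choose $b_i<a<a'<b_{i-1}$. Let $\theta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,a]$ and to $0$ on $[a',\infty)$. Let $U$ be a bounded convex open neighborhood of $Q$. Take it so small that $F$ is holomorphic near $\overline U$, and $f_{s_i}$ and $\tau$ are holomorphic near $\overline U\cap\{\re\ell\leq a'\}$.

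Given $0<\eta<1$, Runge's theorem in one variable provides a polynomial $\chi$ in $\ell$ with
\[
|\chi-1|<\eta\ \text{ on }\overline U\cap\{\re\ell\leq b_i\},\qquad|\chi|<\eta\ \text{ on }\overline U\cap\{\re\ell\geq a\}.
\]
Define a smooth map on $U$ by
\[
\widetilde F=F+\theta(\re\ell)\,(H_\chi-F),
\]
where the second term is zero for $\re\ell\geq a'$. With constants independent of $\eta$, we have
\[
\widetilde F=f_{s_i}+O(\eta)\ \text{ on }Q_{b_i},\qquad\widetilde F=F+O(\eta)\ \text{ on }U\cap\{\re\ell\geq a\},\qquad\bar\partial\widetilde F=O(\eta)\ \text{ on }U.
\]
H\"ormander's $L^2$ estimate on $U$ and interior estimates give a solution of $\bar\partial u=\bar\partial\widetilde F$ with $u=O(\eta)$ on $Q$.

For small $\eta$, the holomorphic map $\widetilde F-u$ sends $Q$ into $D$. Indeed, on $Q_a$ it is within $\delta/2$ of $H_\chi$, and on the rest of $Q$ it is close to the fixed map $F$. It tends to $f_{s_i}$ uniformly on $Q_{b_i}$ as $\eta\to0$. This completes the induction.
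\end{proof}

We can now prove Theorem \ref{runge}. Since $K$ is convex, the given map lifts to $\widetilde X$ near $K$. The space $\widetilde X$ is the product of $D$ with a complex vector space, and the component in the vector space can be approximated by polynomials. So it suffices to treat a map $f$ to $D$.

Enlarge $K$ to a convex polytope inside the domain of $f$. This polytope is cut out of a large cube by finitely many half-spaces. Removing them one at a time with Proposition \ref{halfspace}, we approximate $f$ on $K$ by a holomorphic map from a neighborhood of the cube to $D$.

Repeat this along cubes $Q^{(1)}\subset Q^{(2)}\subset\cdots$ exhausting $\C^d$, obtaining maps $F_j$ defined near $Q^{(j)}$. Choose the errors summable. Choose them also so that the errors made after step $j$ add up to less than the distance from $F_j(Q^{(j)})$ to the complement of $D$. The limit is then a holomorphic map $\C^d\to D$, and it is as close to $f$ on $K$ as we wish. \qed

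\section{Further directions}\label{further}

The space $\C^n$ is contractible, Stein and dominated by $\C^n$. Any two of these properties can hold for the universal cover of a compact complex manifold whose fundamental group is not virtually solvable. Ball quotients have contractible Stein covers, quotients of $SL_2(\C)$ have dominated Stein covers, and Theorem \ref{main} supplies the remaining pair. We do not know whether all three can hold at once. In particular, we do not know whether a compact quotient of $\C^n$ must have virtually solvable fundamental group.

In Theorem \ref{runge} the dimension of $X$ grows with $d$, because the map $v$ in Proposition \ref{lines} must have no zeros. Approximation for all $d$ on a single manifold is the Oka property \cite{Fo}, and our argument does not establish it for the manifolds (\ref{defX}).

\end{document}
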